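# Free group algebras in valued division rings and Ore extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sánchez proved that suitable homogeneous free generators in the graded ring of a valued division ring lift to generators of a free group algebra. We remove both Archimedean restrictions from his theorem and embed the whole algebra of rational series. For commutative residue rings and abelian value groups, we show that exponential growth of the graded ring suffices for the existence of a free group algebra. We then prove that the quotient division ring of an Ore extension of any centrally finite division ring is locally PI or contains a free group algebra. There is no assumption on the characteristic or on the size of the centre.

## 1. Introduction

A ring is *locally PI* if each finitely generated subring satisfies a polynomial identity. By Posner's theorem, a division ring is locally PI exactly when each finitely generated division subring is *centrally finite*, that is, finite-dimensional over its centre. In existence statements, "free algebra" and "free group algebra" mean those of rank two over a central subfield. The choice of subfield is irrelevant, by (T2) below. A locally PI ring contains neither.

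Let $v:D\to G\cup\{\infty\}$ be a valuation on a division ring. The ordered group $G$ is written additively but need not be abelian. Put
$$\operatorname{gr}D=\bigoplus_\gamma D_{\ge\gamma}/D_{>\gamma},$$
and write $\bar f$ for the initial form of $f\neq0$. The component of degree zero is the *residue ring*. We regard $\operatorname{gr}D$ as an algebra over the prime field $P$ of the residue ring.

### Previous results

The main theorem of Sánchez [S1, Theorem 5.1] concerns a set $X\subset D^*$, with $|X|\ge2$, such that:

- **(H1)** $v(x)>0$ for all $x\in X$;
- **(H2)** the $\bar x$ are distinct and freely generate a free $P$-algebra;
- **(H3)** the values $v(x)$ are Archimedean equivalent.

If no nonzero element $z$ of the prime ring has $v(z)\gg v(x)$, he shows that the $1+x$ freely generate a free group algebra. If such a $z$ exists, he obtains this for the $1+zx$ instead. Applications are given in [S2].

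The strongest related results that I know are the following.

- If the centre of $D$ is uncountable and $D$ contains a free algebra, then $D$ contains a free group algebra (Gonçalves–Shirvani [GS]).
- For a field $K$, the quotient division ring $K(t;\sigma,\delta)$ is locally PI or contains a free algebra if the base field is uncountable, if $\sigma=1$, or if $\sigma$ comes from a regular automorphism of a variety. The same dichotomy holds for iterated Ore extensions of affine PI domains over uncountable fields (Bell–Rogalski [BR]).
- This dichotomy holds for $K(t;\sigma,\delta)$ in characteristic zero. Moreover, if $D^*$ has a solvable subgroup that is not locally abelian-by-finite, then $D$ contains a free algebra in characteristic zero, and a free group algebra if its centre is uncountable (Bell–Gonçalves [BG1]).
- A noncommutative $K(t;\sigma,\delta)$ always contains a noncyclic free multiplicative subgroup [BG2].

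Over countable centres, free group algebras were known in particular families; see [S1, S2] and the work of Makar-Limanov and Cauchon cited there. Several other published results on Ore extensions depend on a false proposition, as explained in [S1, Appendix B].

### New results

**Theorem A.** *Let $X\subset D^*$, with $|X|\geq 2$, satisfy (H1) and (H2). Let $k$ be any central subfield, and put $O=k\cap D_{\ge0}$.*

1. *The $k$-algebra generated by the $(1+x)^{\pm1}$ is the free group $k$-algebra on $\{1+x:x\in X\}$.*
2. *The substitution $\xi_x\mapsto x$ extends to an embedding in $D$ of the $O$-algebra of all rational series in noncommuting variables $\xi_x$. The image of $\sum a_ww$ has value $\min_w v(a_ww(x))$.*

Thus (H3) and the case distinction both disappear, and the conclusion is stronger. Theorem 2.1 gives the corresponding improvement for filtered rings. The next results weaken (H2).

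**Theorem B.** *Suppose that $v$ has abelian value group and commutative residue ring. If some finitely generated $P$-subalgebra of $\operatorname{gr}D$ has exponential growth, then $D$ contains a free group algebra. In particular, any free subalgebra of $\operatorname{gr}D$ suffices, whether or not its generators are homogeneous.*

**Theorem C.** *Let $E$ be a division ring, $\sigma$ an automorphism and $\delta$ a $\sigma$-derivation. Suppose that $E$ is centrally finite, or that $E$ is locally PI and $\delta=0$. Then $E(t;\sigma,\delta)$ contains a free group algebra if and only if it is not locally PI.*

**Corollary D.** *The following hold in every characteristic and for centres of every cardinality.*

1. *Suppose that $v$ has locally PI residue ring and elementary amenable value group. Suppose also that $v$ is split: some ring homomorphism $s:\operatorname{gr}D\to D$ satisfies $\overline{s(a)}=a$ for all homogeneous $a\ne0$. If $\operatorname{gr}D$ is not locally PI, then $D$ contains a free group algebra.*
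2. *If the multiplicative group of a division ring has an elementary amenable subgroup that is not locally abelian-by-finite, then the division ring contains a free group algebra.*
3. *The quotient division ring of an iterated $k$-linear Ore extension of an affine PI domain over any field $k$ is centrally finite or contains a free group algebra.*

For fields $E$ of characteristic zero, Theorem C upgrades the free algebras of [BG1] to free group algebras. In positive characteristic, even the existence of a free algebra in $K(t;\sigma)$ was left open in [BR, BG1]. I do not settle whether every division ring containing a free algebra contains a free group algebra.

### Quoted tools

Besides standard algebra and algebraic geometry, we use three results.

**(T1)** (Magnus–Fox [F, Theorem 4.3]; see [S1, Theorem 1.1].) For a commutative ring $Z$, the map $g_x\mapsto1+\xi_x$ embeds the free group $Z$-algebra on the $g_x$ in $Z\langle\langle\xi_x\rangle\rangle$.

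**(T2)** ([MM, Lemma 1], [GS]; see [S1, Lemma 1.2].) In a domain with central subfield $k$, a free submonoid or free subgroup of rank at least two is linearly independent over $k$ if it is so over the prime field.

**(T3)** (Hrushovski; see [V, Theorem 0.1].) Let $Y,Y'$ be irreducible schemes of finite type over $\overline{\mathbb F}_q$, with $Y$ defined over $\mathbb F_q$. Let $c_1,c_2:Y'\to Y$ be dominant. For all large $n$, there is a closed point $z$ with $c_2(z)=\operatorname{Frob}_{q^n}(c_1(z))$.

## 2. Lifting without Archimedean hypotheses

Let $Z$ be a central subring of a ring $R$. A *positive filtration* is a map $v:R\to G\cup\{\infty\}$ such that $v^{-1}(\infty)=\{0\}$ and
$$v(f+g)\ge\min\{v(f),v(g)\},\qquad v(fg)\ge v(f)+v(g),\qquad v(Z)\ge0.$$

**Theorem 2.1.** *Let $X\subset R\setminus\{0\}$ satisfy $v(x)>0$ for all $x\in X$. Suppose that the $\bar x$ are distinct, and that the subring $B$ generated by them and $\operatorname{gr}Z$ is the free $\operatorname{gr}Z$-ring on the $\bar x$. If each $1+x$ is invertible, then the $1+x$ freely generate a free group $Z$-algebra.*

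This removes conditions (3) and (4), and the condition on $v((1+x)^{-1})$, from [S1, Theorem 4.3]. We do not sum series in a completion. Instead we expand elements of $R$ as series, adapting the stable modules used in the theory of rational series [BeR].

*Proof.* Call $M\subset R$ *stable* if it is a finitely generated module over a finitely generated subring $Z'\subset Z$, and each $f\in M$ is a finite sum
$$f=a+\sum_x xf_x,\qquad a\in Z,\quad f_x\in M. \tag{1}$$
Let $N$ be the union of the stable modules.

Given two stable modules, we can enlarge them to stable modules $M,M'$ over the same $Z'$, with the constants $a$ in (1) lying in $Z'$. Then $M+M'$ and $MM'+M'$ are stable. So is $Z'+Z'x$. If $u=(1+x)^{-1}$, then $Z'u$ is stable because $u=1-xu$. Hence $N$ is a $Z$-algebra containing every $(1+x)^{\pm1}$.

If $M$ is stable, then $v(M\setminus\{0\})$ is well ordered. Indeed, a strictly decreasing sequence of values $\gamma_i$ would give a strictly increasing chain of submodules $M\cap R_{\ge\gamma_i}$ in a Noetherian module.

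*Observation.* Consider any finite sum $f=a+\sum xf_x$, with $a\in Z$ and $f_x\in R$ not all zero. Let $\gamma$ be the minimum of $v(a)$ and the $v(x)+v(f_x)$. Suppose that $\bar f_x\in B$ whenever $v(x)+v(f_x)=\gamma$. The class of $f$ in degree $\gamma$ is the sum of those terms $\bar a$ and $\bar x\bar f_x$ that have degree $\gamma$. This sum is nonzero, because $B$ is free. Hence $v(f)=\gamma$ and $\bar f\in B$.

We claim that $\bar f\in B$ for every nonzero $f\in N$. Otherwise, choose a counterexample $f$ of least value in some stable module, and write it as in (1). If $v(x)+v(f_x)=\gamma$, then $v(f_x)<\gamma\le v(f)$, so $\bar f_x\in B$. The observation now gives a contradiction.

Consequently, for all $a\in Z$ and $f_x\in N$,
$$v\Big(a+\sum xf_x\Big)=\min\big(\{v(a)\}\cup\{v(x)+v(f_x):x\in X\}\big). \tag{2}$$
In particular, the decomposition (1) is unique in $N$. Define coefficients recursively by $a_1(f)=a$ and $a_{\xi_xw}(f)=a_w(f_x)$. Put $\varepsilon(f)=\sum_w a_w(f)w$.

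The map $\varepsilon:N\to Z\langle\langle\xi_x\rangle\rangle$ is $Z$-linear, and $\varepsilon(xf)=\xi_x\varepsilon(f)$. Therefore
$$\varepsilon(fg)-\varepsilon(f)\varepsilon(g)=\sum_x\xi_x\big(\varepsilon(f_xg)-\varepsilon(f_x)\varepsilon(g)\big).$$
By induction on word length, all coefficients of the left side vanish. Thus $\varepsilon$ is a homomorphism. Composing the natural map from the free group algebra to $N$ with $\varepsilon$ gives the embedding (T1). So the natural map is injective. ∎

*Proof of Theorem A.* The ring $\operatorname{gr}O$ is central in the domain $\operatorname{gr}D$. Invert its nonzero elements and apply (T2). This shows that the $\bar x$ are free over $\operatorname{gr}O$. Theorem 2.1 with $Z=O$ gives part 1, since $k=\operatorname{Frac}O$.

For part 2, iterating (2) gives $v(f)\le v(a_w(f)w(x))$ for all $f\in N$ and all $w$. If $f\ne0$, then either $v(f)=v(a)$, or $v(f)=v(x)+v(f_x)$ with $v(f_x)<v(f)$. Induction on the well-ordered values of a stable module shows that equality holds for some $w$. This proves the value formula, and shows that $\varepsilon$ is injective.

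By Schützenberger's theorem [BeR], the rational series are the entries of vectors $(I-\sum\xi_xA_x)^{-1}\mathbf a$. Here the sum is finite, the $A_x$ are square matrices over $O$, and $\mathbf a$ is a column over $O$. The matrix $I-\sum xA_x$ is invertible over the local ring $D_{\ge0}$. The vector $\mathbf f=(I-\sum xA_x)^{-1}\mathbf a$ satisfies $\mathbf f=\mathbf a+\sum xA_x\mathbf f$. Its entries therefore lie in $N$, and $\varepsilon(\mathbf f)=(I-\sum\xi_xA_x)^{-1}\mathbf a$. Hence $\varepsilon^{-1}$ gives the required embedding. ∎

**Remark.** Neither remaining hypothesis can be dropped. For (H2), see [S1, Appendix A].

For (H1), take $\mathbb Q[y_i:i\in\mathbb Z][h;\sigma]$ with $\sigma(y_i)=y_{i+1}$. Grade it by $\deg y_i=1$ and $\deg h\in\{0,-1\}$. The lowest degree defines a valuation on its quotient division ring. Distinct words in $h,y_0$ give distinct monomials, so $X=\{h-1,y_0\}$ satisfies (H2). But $1+y_0$ commutes with $h(1+y_0)h^{-1}$. Thus even one generator of zero or negative value can destroy the conclusion.

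## 3. Exponential growth

The next lemma is a variant of [BR, Proposition 3.2] and of the proof of [BG1, Proposition 4.2].

**Lemma 3.1.** *Let $E$ be a division ring with prime field $P$ and automorphism $\sigma$. Let $b\in E$ and $b_i=\sigma^i(b)$. Write $V_{i,j}$ for the $P$-span of the products $b_i^{e_i}\cdots b_j^{e_j}$ with exponents in $\{0,1\}$; the empty product is $1$.*

*Suppose that $t,bt$ do not freely generate a free algebra in $E[t;\sigma]$. Then, for some $m\ge0$,*
$$b_m=\alpha^{-1}\beta,\qquad b_0=\beta'\alpha'^{-1},\qquad \alpha,\beta\in V_{0,m-1},\quad \alpha',\beta'\in V_{1,m}.$$
*In particular, $b$ lies in a finitely generated division subring $E'$ with $\sigma(E')=E'$.*

*Proof.* There is a relation that is homogeneous in $t$. It is a linear dependence among the products $b_0^{e_0}\cdots b_m^{e_m}$ for some $m$. Take $m$ minimal.

Write the dependence as $\alpha b_m-\beta=0$. If $\alpha=0$, then $\beta=0$, and minimality makes the dependence trivial. So $\alpha\neq 0$. Writing it as $b_0\alpha'-\beta'=0$ gives the second formula in the same way. Thus $b_0,\dots,b_{m-1}$ and $b_1,\dots,b_m$ generate the same division subring. ∎

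The proof of Theorem B relates degree growth to free subalgebras. For surfaces, such a relation is studied in [Sm].

*Proof of Theorem B.* Let $K$ be the residue field, and suppose that $D$ contains no free group algebra. By Theorem A, the hypothesis of Lemma 3.1 holds for every $b\in K^*$ and every nonzero homogeneous $t$ of positive degree, with $\sigma$ conjugation by $t$.

A finitely generated subalgebra of $\operatorname{gr}D$ lies in an algebra $A$ generated by a finite set $W\subset K^*$ and elements $t_1^{\pm1},\dots,t_r^{\pm1}$, where the $t_i$ are homogeneous of positive degree. We may assume that $W$ contains all multiplicative commutators of pairs of the $t_i^{\pm1}$.

Conjugation by the $t_i$ gives commuting automorphisms $\sigma_i$ of $K$. For $j\in\mathbb Z^r$, write $\sigma^j=\prod\sigma_i^{j_i}$ and $|j|=\sum|j_i|$. Applying Lemma 3.1 successively to $\sigma_1,\dots,\sigma_r$ puts $W$ in a finitely generated field $L$ invariant under all of them.

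Fix a normal projective model $Y$ of $L$ over $P$, of dimension $d$, with a projective embedding. Let $h(b)$ be the degree of the polar divisor $(b)_\infty$. For an effective divisor $\Delta$, put
$$\mathcal L(\Delta)=\{f\in L^*:\operatorname{div}f+\Delta\ge0\}\cup\{0\}.$$
A quotient of two nonzero elements of $\mathcal L(\Delta)$ has $h\le\deg\Delta$. Moreover,
$$\dim_P\mathcal L(\Delta)=O\big((1+\deg\Delta)^d\big). \tag{3}$$
To see this, fix a regular closed point $y$. The multiplicity at $y$ of an effective divisor is at most its degree. So multiplication by a local equation of $\Delta$ embeds $\mathcal L(\Delta)$ in $\mathcal O_y/\mathfrak m_y^{\deg\Delta+1}$.

Fix $n\ge1$, and apply Lemma 3.1 to $\sigma_i^n$ and $b\in W$. The resulting formulas have coefficients in $P$, so they remain valid after applying any $\sigma^j$. Hence each term of the sequence
$$\eta_l=h(\sigma_i^{nl}\sigma^jb),\qquad l\in\mathbb Z,$$
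is at most the sum of the $m$ preceding terms, and at most the sum of the $m$ following terms. Here $m$ is independent of $j$. It follows that $\eta_l\le2^{|l|}(\eta_0+\dots+\eta_{m-1})$. Using this for $i=1,\dots,r$ in turn gives a constant $C_n$ with
$$h(\sigma^jb)\le C_n2^{|j|/n}\qquad(b\in W,\ j\in\mathbb Z^r).$$

A word of length at most $N$ in the generators of $A$ can be sorted into the form $ut_1^{j_1}\cdots t_r^{j_r}$ with $|j|\le N$. The coefficient $u$ is a product of at most $N^2$ elements $\sigma^{j'}b$, with $b\in W$ and $|j'|\le N$. So $u\in\mathcal L(\Delta_N)$, where
$$\Delta_N=N^2\sum_{b\in W}\sum_{|j'|\le N}(\sigma^{j'}b)_\infty .$$
By (3), these words span a space of dimension at most $2^{dN/n}$ times a polynomial in $N$. Since $n$ is arbitrary, $A$ has subexponential growth. ∎

## 4. A criterion in Ore extensions

We use the convention $ta=\sigma(a)t+\delta(a)$. The following criterion builds on Makar-Limanov's method for free algebras, in the form of [BR, Theorem 2.2]. The new point is to give each generator and each inverse its own pole.

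Let $S=\{0,1,2,3\}$, with the involution $s\mapsto s^*$ that exchanges $0$ with $1$ and $2$ with $3$.

**Proposition 4.1.** *Let $E$ be any division ring, and let $c_s\in E$ for $s\in S$. Put*
$$e_s=c_s-c_{s^*},\qquad T_{r,s}(u)=\sigma(u)c_s+\delta(u)-c_ru\quad(u\in E).$$
*Assume that:*

- *(a) $T_{r,s}$ is injective whenever $r\ne s$;*
- *(b) $e_s\notin T_{r,s}(E)$ whenever $r\ne s^*$.*

*Then $(t-c_1)(t-c_0)^{-1}$ and $(t-c_3)(t-c_2)^{-1}$ freely generate a free group algebra in $D=E(t;\sigma,\delta)$.*

*Proof.* By (b), $e_s\ne0$. Put
$$g_s=(t-c_{s^*})(t-c_s)^{-1}=1+e_s(t-c_s)^{-1},$$
so that $g_{s^*}=g_s^{-1}$. Call a word $w=w_1\cdots w_n$ in $S$ *reduced* if $w_{i+1}\neq w_i^*$ for all $i$. Put $h_w=(g_{w_1}-1)\cdots(g_{w_n}-1)$.

The identity $(g-1)(g^{-1}-1)=-(g-1)-(g^{-1}-1)$ shows that the corresponding products along reduced words span the abstract free group algebra. It therefore suffices to prove that the $h_w$, for $w$ reduced, are left linearly independent over $E$.

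For nonempty $w$, write $w'=w_2\cdots w_n$. Let $m_w$ be the class of $e_{w_1}^{-1}h_w=(t-c_{w_1})^{-1}h_{w'}$ in the left $E[t;\sigma,\delta]$-module $D/E[t;\sigma,\delta]$. Since $h_\emptyset=1$, it suffices to prove that the $m_w$ are independent. They satisfy
$$tm_w=c_{w_1}m_w+e_{w_2}m_{w'},$$
where the last term is omitted if $n=1$.

Order the nonempty reduced words by length and then lexicographically. Suppose that there is a nontrivial relation $\sum a_zm_z=0$. Choose one whose largest word $w$ is least possible, and normalize it so that $a_w=1$. Put $r=w_1$. Applying $t-c_r$ gives a relation in which $m_z$ has coefficient
$$T_{r,z_1}(a_z)+\sum_{s\ne z_1^*}\sigma(a_{sz})e_{z_1}. \tag{4}$$
This vanishes for $z\ge w$, because $T_{r,r}(1)=0$. By minimality, it vanishes for every $z$.

For $z$ of the same length as $w$, we obtain $T_{r,z_1}(a_z)=0$. By (a), such an $a_z$ is zero unless $z_1=r$.

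If $w$ has length one, the relation therefore says that $(t-c_r)^{-1}$ is a polynomial, which is false. Otherwise, (4) for $z=w'$ reads
$$T_{r,w_2}(a_{w'})+e_{w_2}=0.$$
Since $r\ne w_2^*$, this contradicts (b). ∎

Call a nontrivial valuation $\nu:K^*\to\mathbb Z$ of a field $K$ *wandering for $\sigma$* if, for each $u\in K^*$, we have $\nu(\sigma^nu)=0$ for all but finitely many $n\in\mathbb Z$. This condition, and the use of extreme poles below, come from [BR, Lemma 2.4].

**Proposition 4.2.** *If $K$ has a wandering valuation for $\sigma$, then $K(t;\sigma)$ contains a free group algebra.*

*Proof.* Choose $b$ with $\nu(b)<0$, and $M\ge1$ with $\nu(\sigma^nb)=0$ for $|n|\ge M$. We apply Proposition 4.1 to $K(t^{4M};\tau)$, where $\tau=\sigma^{4M}$, with $c_s=\sigma^{-sM}(b)$.

Put $\nu_{l,n}=\nu\circ\sigma^{(l+4n)M}$ for $l\in S$ and $n\in\mathbb Z$. Then $\nu_{l,n}(\tau u)=\nu_{l,n+1}(u)$. Also, $\nu_{l,n}(c_s)$ equals $\nu(b)$ if $(l,n)=(s,0)$, and equals zero otherwise.

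(a) Suppose that $\tau(u)c_s=c_ru$, with $u\ne0$ and $r\ne s$. Applying $\sum_n\nu_{r,n}$ gives $0=\nu(b)$, a contradiction.

(b) Suppose that $\tau(u)c_s-c_ru=c_s-c_{s^*}$, with $r\ne s^*$. Say that $f$ has a pole at $n$ if $\nu_{s^*,n}(f)<0$. Both $c_r$ and $c_s$ are units for all these valuations, and the right side has exactly one pole. Hence $u$ has a nonempty finite set $I$ of poles. But then the left side has poles at both $\max I$ and $\min I-1$, a contradiction. ∎

**Proposition 4.3.** *Let $L=\mathbb F_p(b_0,b_1,\dots)$ be a rational function field, with derivation $\delta(b_n)=b_{n+1}$. Then $L(t;\delta)$ contains a free group algebra.*

*Proof.* Put $a_s=b_0^{ps}$ and $c_s=a_sb_0+a_s^2$. For $r\ne s$,
$$c_s-c_r=(a_s-a_r)(b_0+a_s+a_r)\ne0.$$
Write $\partial_n=\partial/\partial b_n$, so that $[\partial_{n+1},\delta]=\partial_n$.

Suppose that $T_{r,s}(u)=\delta u+(c_s-c_r)u$ lies in $\mathbb F_p(b_0)$. If some $\partial_nu$ is nonzero, take the largest such $n$. Applying $\partial_{n+1}$ to $T_{r,s}(u)$ gives $\partial_nu=0$, a contradiction. So all $\partial_nu$ vanish. Hence $\delta u=0$ and $T_{r,s}(u)=(c_s-c_r)u$.

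This proves (a), and (b) for $r=s$. If $r\notin\{s,s^*\}$, a solution of $T_{r,s}(u)=e_s$ would be
$$u=\frac{a_s-a_{s^*}}{a_s-a_r}\cdot\frac{b_0+a_s+a_{s^*}}{b_0+a_s+a_r}.$$
The $a_i$ are distinct and are killed by $\partial_0$. So $\partial_0u\ne0$, a contradiction. ∎

## 5. Existence of wandering valuations

**Theorem 5.1.** *Let $K$ be a field finitely generated over its prime field, and let $\sigma$ be an automorphism of infinite order. Then $K$ has a wandering valuation for some positive power of $\sigma$.*

Over a countable field, one must rule out that every prime divisor is periodic or is contracted by some iterate. We do this with an invariant local ring. The use of (T3) to find periodic points follows Amerik [A]; see also [BG1].

Let $k_1$ be the algebraic closure of the prime field in $K$. Put $\mathfrak o=k_1$ in positive characteristic. In characteristic zero, let $\mathfrak o$ be the ring of integers of $k_1$.

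**Lemma 5.2.** *Suppose that $\sigma$ fixes $k_1$ pointwise. Let $R\supset\mathfrak o$ be a finitely generated ring with fraction field $K$. Then $\sigma(R_{\mathfrak m})=R_{\mathfrak m}$ for some maximal ideal $\mathfrak m$.*

*Proof.* Choose nonzero $f\in R$ and $f'\in\sigma(R)$ with $\sigma(R)\subset R[1/f]$ and $R\subset\sigma(R)[1/f']$. Then
$$R'=R[1/f,1/f']=\sigma(R)[1/f',1/f]$$
is a principal localization of both $R$ and $\sigma(R)$. The inclusion and $\sigma$ therefore give two open immersions $\operatorname{Spec}R'\to\operatorname{Spec}R$ over $\mathfrak o$.

The generic fibres are geometrically irreducible, since $k_1$ is algebraically closed in $K$. This property spreads out (EGA IV, 9.7.7). So both fibres over some maximal ideal of $\mathfrak o$ are nonempty and geometrically irreducible. In positive characteristic this ideal is $0$. The two maps remain open immersions on these fibres, and hence are dominant.

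By (T3), there are a homomorphism $\varphi:R'\to\overline{\mathbb F}_p$ and a power $Q$ of $p$ such that $\varphi(\sigma r)=\varphi(r)^Q$ for all $r\in R$. Put $\mathfrak n=\ker\varphi$ and $\mathfrak m=\mathfrak n\cap R$. Then $\mathfrak m$ is maximal and $\mathfrak n\cap\sigma(R)=\sigma(\mathfrak m)$. Hence $\sigma(R_{\mathfrak m})=R'_{\mathfrak n}=R_{\mathfrak m}$. ∎

*Proof of Theorem 5.1.* The elements with finite orbit form a subfield $C$, which is finitely generated because $K$ is. After replacing $\sigma$ by a power, we may assume that $C=K^\sigma$. Elements algebraic over $C$ have finite orbit, so $C$ is algebraically closed in $K$. Since $C\ne K$, we have $d=\operatorname{trdeg}_CK\ge1$.

Let $Y$ be a normal projective model of $K$ over $C$, and let $\mathcal V$ be the set of valuations of its prime divisors. Each $u\in K^*$ is a unit at almost every $\nu\in\mathcal V$. It is a unit at all of them exactly when $u\in C^*$.

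Let $\sigma$ act on discrete valuations by $\sigma\nu=\nu\circ\sigma^{-1}$. It induces an isomorphism between two dense open subsets of $Y$, so the symmetric difference of $\mathcal V$ and $\sigma\mathcal V$ is finite. Consequently, only finitely many orbits meet $\mathcal V$ without being contained in it.

Any member of an infinite orbit contained in $\mathcal V$ is wandering. Suppose that there is no such orbit. Then the number $\ell$ of infinite orbits meeting $\mathcal V$ is finite.

*Step 1: only finitely many orbits meet $\mathcal V$.* This adapts the eigenvector argument of [BR, §3].

Let $\Omega_1,\dots,\Omega_m$ be distinct finite orbits contained in $\mathcal V$. Define
$$\psi:K^*/C^*\to\mathbb Z^m,\qquad \psi(u)=\Big(\sum_{\nu\in\Omega_i}\nu(u)\Big)_i.$$
This map is surjective by weak approximation.

For a finite set $F$ of valuations, let $U(F)\subset K^*/C^*$ consist of the classes of elements that are units at all $\nu\in\mathcal V\setminus F$. It is a free abelian group of finite rank. Choose $F$ with $\psi(U(F))=\mathbb Z^m$. We can take $F$ to consist of whole finite orbits, together with one segment of consecutive elements from each of the $\ell$ infinite orbits. Put
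$$F'=F\cup\sigma F\cup(\mathcal V\setminus\sigma\mathcal V),\qquad \kappa=\ell+|\mathcal V\setminus\sigma\mathcal V|.$$
Then $|F'\setminus F|\le\kappa$, so $\operatorname{rank}U(F')\le\operatorname{rank}U(F)+\kappa$.

The map $u\mapsto\sigma(u)/u$ defines a homomorphism $\theta:U(F)\to U(F')\cap\ker\psi$. The target has rank $\operatorname{rank}U(F')-m$. Hence $\operatorname{rank}\ker\theta\ge m-\kappa$.

The classes in $\ker\theta$ are represented by eigenvectors of the $C$-linear map $\sigma$, and distinct classes have distinct eigenvalues. So the monomials in representatives of a basis of $\ker\theta$ are linearly independent over $C$. These representatives are thus algebraically independent, and $m\le\kappa+d$. This proves Step 1.

*Step 2: a contradiction.* Let $\nu_1,\dots,\nu_e$ represent all orbits meeting $\mathcal V$. Choose $a_j\in K$ with $\nu_j(a_j)<0$, and choose $y\in K\setminus C$. Let $\Lambda\supset\mathfrak o$ be a finitely generated ring with fraction field $C$.

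Choose a finitely generated subring $R\supset\Lambda[y,a_1,\dots,a_e]$ of $K$ such that $CR$ is the coordinate ring of a nonempty affine open subset of $Y$. By generic freeness, after inverting one element we may assume that $R$ is flat over the polynomial ring $\Lambda[y]$.

Take $\mathfrak m$ as in Lemma 5.2. The field $R/\mathfrak m$ is finite, say of order $q$. Thus $\pi=y^q-y$ is a nonzero element of $\mathfrak m$.

Since $\Lambda[y]/(\pi)$ is free over $\Lambda$, each nonzero element of $\Lambda$ acts injectively on it. By flatness, each acts injectively on the nonzero ring $R_{\mathfrak m}/(\pi)$. Hence $\pi$ is not a unit of $CR_{\mathfrak m}$.

The Noetherian domain $CR_{\mathfrak m}$ therefore has a prime of height one. As it is a localization of $CR$, this prime gives a valuation $\nu\in\mathcal V$ that is nonnegative on $R_{\mathfrak m}$. Write $\nu=\sigma^n\nu_j$. Then $\sigma^n(a_j)\in R_{\mathfrak m}$, but $\nu(\sigma^na_j)=\nu_j(a_j)<0$. This is a contradiction. ∎

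Combining Theorem 5.1 with Proposition 4.2 gives the following.

**Corollary 5.3.** *If $K$ is a finitely generated field and $\sigma$ has infinite order, then $K(t;\sigma)$ contains a free group algebra.*

## 6. Proof of Theorem C

Assume that $D=E(t;\sigma,\delta)$ contains no free group algebra. We show that $D$ is locally PI. The reductions follow the pattern of [BR, BG1].

**Case 1: $\delta=0$ and $E$ is locally PI.** The graded ring of the $t$-adic valuation is $E[t^{\pm1};\sigma]$. By Theorem A, no pair $t,bt$ freely generates a free algebra. By Lemma 3.1, each finite subset of $D$ lies in $E'(t;\sigma)$ for some finitely generated $\sigma$-invariant division subring $E'\subset E$. This $E'$ is centrally finite.

The centre $K$ of $E'$ is a finitely generated field. Indeed, take a $K$-basis of $E'$ containing $1$. Let $K'$ be the field generated by its structure constants and by the coordinates of a finite generating set of $E'$. The $K'$-span of the basis is a division ring containing that set. Hence $K'=K$.

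By Corollary 5.3, $\sigma|_K$ has finite order $n$. Then $E'[t;\sigma]$ is a free left module of finite rank over the commutative ring $K[t^n]$. It embeds in a matrix ring over $K[t^n]$, so it is PI. By Posner's theorem, $E'(t;\sigma)$ is centrally finite.

**Case 2: $\sigma=1$ and $E$ is centrally finite, with centre $K$.** Here $\delta(K)\subset K$.

*Characteristic zero.* Suppose that $\delta(b)\ne0$ for some $b\in K$. Put $h=b\,\delta(b)^{-1}t$. This element is transcendental over $\mathbb Q$ and satisfies $hb-bh=b$. Thus $bhb^{-1}=h-1$. The powers of $b$ are left independent over $\mathbb Q(h)$, being eigenvectors of $\operatorname{ad}h$ with distinct eigenvalues. So $D$ contains $\mathbb Q(h)(b;\,h\mapsto h-1)$, contrary to Corollary 5.3.

Hence $\delta$ is $K$-linear, and therefore inner. A change of variable makes $t$ central, so $D$ is centrally finite.

*Characteristic $p$.* For $b\in K$, put $b_n=\delta^n(b)$. Suppose that $b_n\notin K^p(b_0,\dots,b_{n-1})$ for every $n\ge0$. Then the $b_n$ are $p$-independent, and hence algebraically independent over $\mathbb F_p$. This contradicts Proposition 4.3. Therefore each $b\in K$ lies in a $\delta$-stable finite extension of $K^p$ inside $K$.

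Take a finite subset of $E$, and a $K$-basis $u_1=1,u_2,\dots,u_r$ of $E$. Choose a $\delta$-stable finite extension $K'\subset K$ of $K^p$ containing the structure constants, the coordinates of the $\delta(u_i)$, and the coordinates of the given elements. Then $E'=\bigoplus K'u_i$ is a $\delta$-stable division ring of finite dimension over $K^p$.

The map $\delta$ is $K^p$-linear, so there is a nontrivial relation $\sum\lambda_i\delta^{p^i}=0$ on $E'$, with $\lambda_i\in K^p$. The nonconstant polynomial $z=\sum\lambda_it^{p^i}$ is central in $E'[t;\delta]$. This ring is a finite module over $K^p[z]$, so $E'(t;\delta)$ is centrally finite. Every finite subset of $D$ lies in such a subring.

**Case 3: $E$ is centrally finite and $\sigma,\delta$ are arbitrary.** Suppose first that $\sigma(z)\ne z$ for some central $z$. Comparing $\delta(za)$ with $\delta(az)$ gives
$$\delta(a)=\sigma(a)c-ca,\qquad c=\delta(z)(\sigma(z)-z)^{-1}.$$
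Replacing $t$ by $t+c$ reduces to Case 1.

Otherwise, by the Skolem–Noether theorem, $\sigma(a)=uau^{-1}$ for some $u\in E^*$. Replacing $t$ by $u^{-1}t$ reduces to Case 2. ∎

## 7. Proof of Corollary D

**Proposition 7.1.** *Let $D$ be a division ring containing no free group algebra. Let $E$ be a locally PI division subring normalized by a subgroup $\Gamma\le D^*$. Suppose that $\Gamma$ has a normal subgroup $N\subset E^*$ with $\Gamma/N$ elementary amenable. Then the division subring $E(\Gamma)$ generated by $E$ and $\Gamma$ is locally PI.*

*Proof.* Let $\mathcal X$ be the class of groups $Q$ such that the conclusion holds whenever $\Gamma/N\cong Q$. It is closed under directed unions. It is also closed under extensions: if $N\le\Gamma_1\trianglelefteq\Gamma$, then $\Gamma$ normalizes $E(\Gamma_1)$, and we can apply the conclusion twice. Elementary amenable groups are built from finite and cyclic groups by these two operations [C]. So it suffices to treat finite groups and $\mathbb Z$.

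A division ring of finite left dimension $n$ over $E$ embeds in $M_n(E)$, and so is locally PI. If $Q$ is finite, the $E$-span of a set of coset representatives is such a division ring, and it equals $E(\Gamma)$.

Suppose that $Q$ is infinite cyclic, generated by the image of $t$. If the powers of $t$ are left dependent over $E$, their span is again such a division ring. Otherwise $E(\Gamma)\cong E(t;\sigma)$, with $\sigma$ conjugation by $t$, and Theorem C applies. ∎

For each part of Corollary D, assume that the division ring in question contains no free group algebra.

**Part 1.** Let $E$ be the image under $s$ of the residue ring, and let $\Gamma$ be the image of the group of nonzero homogeneous elements. Then $\Gamma/E^*$ is the value group. By Proposition 7.1, $s(\operatorname{gr}D)$ is locally PI. The map $s$ is injective, since nonzero homogeneous components of different degrees have images of different values. So $\operatorname{gr}D$ is locally PI.

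**Part 2.** Let $\Gamma$ be a finitely generated elementary amenable subgroup. Apply Proposition 7.1 with $E$ the prime field and $N=1$. It shows that $\Gamma$ lies in a centrally finite division ring, and so is linear.

By the Tits alternative and the Lie–Kolchin–Mal'cev theorem, a subgroup of finite index is triangularizable over an algebraic closure of the centre of that division ring. For $g,h$ in this subgroup, $gh-hg$ is nilpotent, and hence zero, as in [BG1, Lemma 4.1]. So $\Gamma$ is abelian-by-finite.

**Part 3.** The quotient division ring of the initial PI domain is centrally finite. Suppose that the quotient division ring at one stage is centrally finite. By Theorem C, the next one is locally PI. It is generated as a division ring by $k$ and a finite set, and this set lies in a centrally finite division subring $E$. So it is the quotient ring of the PI domain $kE$, and is centrally finite. Induction finishes the proof. ∎
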